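\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\matM}{\mathcal{M}}
\newcommand{\vecB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\mathcal{O}}
\newcommand{\UV}{\mathrm{UV}}
\newcommand{\IR}{\mathrm{IR}}
\newcommand{\Dold}{\widetilde{\Delta}_M}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Running Scaling Dimensions from the Bulk Green's Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A symmetric matrix of running scaling dimensions for holographic
renormalization group flows is obtained as a radial integral of the bulk
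Green's function at coincident points. Its eigenvalues are proved to tend to
the UV and IR dimensions for any number of mixing operators, with one
fine-tuned borderline case left aside. The matrix corrects a formula of M\"uck,
which is shown to give wrong IR dimensions in an exactly solvable flow with
mixing and in flows with a massless dilaton. One version of the new formula
contains no renormalization scale, is monotone in the bulk mass matrix, and has
a trace that is fixed by the boundary spectral density.
\end{abstract}

\section{Introduction}

The scaling dimension of an operator is sharply defined only at a fixed point
of the renormalization group (RG). Along a flow, one would like to have a
scale-dependent matrix whose eigenvalues connect the ultraviolet (UV) spectrum
of dimensions to the infrared (IR) one. Its intermediate values involve some
convention, but its limits do not.

In holography, an RG flow is a domain wall \cite{FGPW}, and the problem becomes
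one about linear fluctuations of the wall. The derivative of the holographic
beta function \cite{dBVV} is a natural candidate, but it can give the dimension
$\Delta$ at one end and the shadow value $d-\Delta$ at the other. M\"uck
\cite{Mueck} pointed this out and proposed a formula based on the regular bulk
solutions at non-zero momentum. He verified it in AdS and, numerically, in two
flows between fixed points. Running dimensions have since been discussed in the
holographic Wilsonian RG \cite{HP,FLR,Grozdanov}, and the low-momentum behaviour
of single-scalar flows has been studied by matched expansions \cite{BL,HKSY}.
We are not aware of a running dimension matrix that has been proved to have the
right limits for general holographic flows with mixing.

In this paper we show that the formula of \cite{Mueck} does not have this
property, and we construct one that does. In the absence of massless states,
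its simplest form is
\[
  \Delta(p)=\frac d2+p\int_0^\infty \rmd z\,\bigl[1-2p\,G(z,z;p)\bigr]~,
\]
where $z$ is the conformal radial coordinate and $G$ is the matrix Green's
function of the canonically normalized fluctuations at momentum $p$. Our main
result consists of the general formulae \eqref{newM} and \eqref{new} and of the
Theorem in Sec.~\ref{bulk}. The Theorem establishes both limits without any
assumption on the rate at which the fixed points are approached. It also gives a
comparison principle, a criterion for monotonic running, and an expression for
$\tr\Delta(p)$ in terms of boundary correlators.

The paper is organized as follows. Sec.~\ref{qft} describes, in field theory
terms, two effects that a dimension formula has to cope with. The new formulae
are derived and compared with earlier work in Sec.~\ref{bulk}, and the Theorem
is proved in Sec.~\ref{proofs}. Sec.~\ref{examples} contains examples. These
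include the counterexamples to the old formula, and an explanation of the
unexpected IR dimension that it gave in the GPPZ flow.

\section{Running Dimensions and Spectral Densities in QFT}
\label{qft}

Consider $n$ scalar operators $\op_a$ in $d$ dimensions. If the matrix $\mfa(p)$
collects $n$ independent solutions of the linearized RG equations for their
couplings, the dimension matrix is $d+(p\partial_p\mfa)\mfa^{-1}$. This is the
starting point of \cite{Mueck}. Two effects can spoil its IR limit once the
couplings are taken to carry a momentum of order $p$. We describe them here only
as motivation.

First, an operator can mix with descendants. If $\op_2$ flows to
$\op_2^\IR+c\,\Box\op_1^\IR+\dots$, the dimension matrix acquires an
off-diagonal entry of order $p^{2+\Delta_1-\Delta_2}$. This diverges when
$\Delta_2>\Delta_1+2$, and then a small entry on the other side of the diagonal
is enough to move the eigenvalues. Second, an operator can create a massless
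particle. Its correlator then behaves as $1/(k^2+c\,k^{2\Delta_\IR-d})$
\cite{HKSY}, and the continuum part scales as if the dimension were
$\Delta_\IR-2$.

The sum of the dimensions can be defined in a way that is immune to the first
effect. Let $\rho(m)$ be the matrix of continuum spectral densities at invariant
mass $m$. At a fixed point its eigenvalues are proportional to
$m^{2\Delta_i-d}$, a fact used in \cite{MueckSpec} to follow dimensions
numerically. We set
\begin{equation}\label{Sigma}
  \Sigma(p)=\frac{nd}2+p\frac{\rmd}{\rmd p}\,\frac1\pi\int_0^\infty
  \frac{p\,\rmd m}{p^2+m^2}\,\log\det\rho(m)~.
\end{equation}
At a fixed point, $\Sigma=\sum_i\Delta_i$. Contact terms do not enter $\Sigma$.
It is also unchanged by constant changes of basis and by triangular
redefinitions such as $\op_2\to\op_2+c\,\Box\op_1$. We shall find a bulk matrix
whose trace is $\Sigma(p)$, up to a term that compensates the second effect.

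\section{Holographic Dimension Matrix}
\label{bulk}

We use the conventions of \cite{Mueck}. The bulk contains $n$ scalars with a
sigma-model metric and a (fake) superpotential $W$, and the background is
\begin{equation}
  \rmd s^2=L^2\rmd\sigma^2+e^{2\sigma}\rmd s_d^2~,\qquad
  L=\frac{d-1}{2|W|}~,\qquad
  \partial_\sigma\bar\phi^a=\vecB^a=-\frac{d-1}2\frac{W^a}W~.
\end{equation}
With $\matM^a{}_b=D_b\vecB^a$, the gauge-invariant fluctuations obey
\cite{BHM,Mueck}
\begin{equation}\label{eom}
  \Bigl[\Bigl(D_\sigma+\matM+d-\tfrac2{d-1}\vecB^2\Bigr)(D_\sigma-\matM)
  -L^2e^{-2\sigma}k^2\Bigr]\mfa=0~.
\end{equation}
We work in an orthonormal frame that is parallel along the flow, so that
$D_\sigma=\partial_\sigma$ and $\matM$ is symmetric. The proposal of
\cite{Mueck} is
\begin{equation}\label{old}
  \Dold(p)=d+\bigl[(D_\sigma+k\partial_k)\mfa\bigr]\mfa^{-1}
  \qquad\text{at}\qquad k=p=Me^\sigma~.
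\end{equation}
Here $M$ is a renormalization scale, and $\mfa$ is a matrix of regular solutions
whose leading UV terms do not depend on $k$. For general flows we use this
normalization only in the form
\begin{equation}\label{norm}
  \det\mfa(\sigma,k)/\det\mfa(\sigma,k')\to1\qquad(\sigma\to\infty)~.
\end{equation}

Define $h=e^\sigma/L$, $z=\int_\sigma^\infty\rmd\sigma'/h$ and
$\psi=e^{(d-1)\sigma/2}\mfa$. Since
$\partial_z(1/h)=\partial_\sigma\log h=1-\frac2{d-1}\vecB^2$, equation
\eqref{eom} takes the familiar form of supersymmetric quantum mechanics (see
e.g.\ \cite{DF}),
\begin{equation}\label{schr}
  (H+k^2)\psi=0~,\qquad H=Q^\dagger Q~,\qquad Q=\partial_z+w~,\qquad
  w=h\Bigl(\matM+\frac{d-1}2\Bigr)~.
\end{equation}
In terms of $t=\log z$, $x=kz$ and $u=z^{-1/2}\psi$, with a dot for
$\partial_t$, this is
\begin{equation}\label{ueq}
  \ddot u=(N+x^2)u~,\qquad N=\tfrac14+z^2(w^2-\partial_zw)~.
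\end{equation}
We call $N$ the mass matrix. In AdS, $zh=1$ and $N=(\matM+d/2)^2$, whose
eigenvalues are the usual $d^2/4+m^2L^2$. For non-zero $u$ of compact support,
\begin{equation}\label{energy}
  \cE[u]=\int\rmd t\,\bigl[|\dot u|^2+u^T(N+x^2)u\bigr]
  =\int\rmd z\,\bigl[|Q\psi|^2+k^2|\psi|^2\bigr]>0~.
\end{equation}

We recall the standard consequences of this positivity \cite{Hartman,SHZ}. For
$k\ge0$, let $e^T\ell(t)e$ be the infimum of the first integral in
\eqref{energy}, taken over $(-\infty,t)$, among functions that vanish near the
UV end and have $u(t)=e$. Define $r(t)$ in the same way on the IR side. The
symmetric matrices $\ell$ and $r$ are finite, increase with $k$, and satisfy
\begin{equation}\label{ricc}
  \ell+r\ge0~,\qquad \dot\ell=N+x^2-\ell^2~,\qquad \dot r=r^2-N-x^2~.
\end{equation}
The solutions of $\dot u=\ell u$ and of $\dot u=-ru$ are the principal
(subdominant) solutions of \eqref{ueq} at the UV and the IR end. We call them
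\emph{normalizable} and \emph{regular}, respectively. They define the Friedrichs
extension of $H$, which is the standard quantization. Its Green's function
$G=(H+k^2)^{-1}$, $k>0$, is the limit of Dirichlet Green's functions as the
walls are removed, and
\begin{equation}\label{gamma}
  \gamma\equiv\frac{G(z,z;k)}z=(\ell+r)^{-1}~,\qquad
  e^T\gamma(t)e=\sup_u\frac{(e^Tu(t))^2}{\cE[u]}~.
\end{equation}

Let us now rewrite \eqref{old}. Its radial part is already symmetric,
\begin{equation}
  d+(D_\sigma\mfa)\mfa^{-1}=\frac{d+1}2+\frac{r-\frac12}{zh}~.
\end{equation}
To treat the momentum derivative, put $T(s,t)=u(s)u(t)^{-1}$, where $u$ is a
matrix of regular solutions. Varying the minimum problem for $r$ with respect to
$k$ gives
\begin{equation}\label{dr}
  k\partial_kr(t)=2\int_t^\infty\rmd s\;x(s)^2\,T(s,t)^T\,T(s,t)~.
\end{equation}
Let $G_z$ be the Green's function of the bulk cut off by a Dirichlet wall at
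$z=e^t$, extended by zero on the UV side of the wall, and let $\gamma_t$ be the
analogue of $\gamma$. By \eqref{ricc}, both $\gamma$ and $\gamma_t$ solve
$\dot\gamma=1-r\gamma-\gamma r$. Hence, for $s\ge t$,
\begin{equation}\label{wall}
  \gamma_t(s)=\int_t^s\rmd t'\,T(s,t')\,T(s,t')^T~,\qquad
  \gamma(s)-\gamma_t(s)=T(s,t)\,\gamma(t)\,T(s,t)^T~,
\end{equation}
and $\gamma=\gamma_{-\infty}$. The matrices $T^TT$ and $TT^T$ have the same
trace. Using \eqref{norm} and exchanging the order of integration, we get
\begin{equation}\label{GY}
  k\partial_k\log\det\mfa=-\int_{-\infty}^t\rmd t'\,\tr k\partial_kr
  =-2k^2\int\rmd z'\,\tr\,(G-G_z)(z',z';k)~.
\end{equation}
This is an identity of Gelfand--Yaglom type \cite{GY}. Our proposal is to remove
the trace on its \emph{right} hand side.

Massless states require one more term. Let $\Pi$ be the projector onto the
square-integrable zero modes of $H$, and set
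$Z(z)=\int_0^z\rmd z'\,\Pi(z',z')$. We define, at $k=p=Me^\sigma$,
\begin{equation}\label{newM}
  \boxed{\;\Delta_M(p)=d+(D_\sigma\mfa)\mfa^{-1}
  -2k^2\int\rmd z'\,(G-G_z)(z',z';k)+2Z(z)\;}
\end{equation}
This matrix is symmetric and needs no normalization of the solutions. When
$Z=0$, \eqref{GY} shows that $\tr\Delta_M=\tr\Dold$, and that $\Delta_M=\Dold$
for fields that do not mix.

If $z$ is unbounded, the scale $M$ can be removed. Replace $zh$ by its fixed
point value $1$, and send the wall to $z=\infty$ at fixed $k=p$ in the first
three terms of \eqref{newM}. The limit is computed in Step~1 of
Sec.~\ref{proofs}. Evaluating the last term at $z=1/p$, we arrive at
\begin{equation}\label{new}
  \boxed{\;\Delta(p)=\frac d2+p\int_0^\infty\rmd z\,\bigl[1-2p\,G(z,z;p)\bigr]
  +2Z(1/p)\;}
\end{equation}
Any multiple of $1/p$ would serve equally well as the argument of $Z$.

We analyse these formulae under the following assumption.
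\begin{itemize}
\item[(A)] The range of $z$ is $(0,\infty)$, and $N$ has finite limits $N_\UV$
and $N_\IR$ at $z=0$ and $z=\infty$.
\end{itemize}
This holds for every flow of finite length in field space between two AdS
critical points of $W$, because there $\vecB\to0$, $zh\to1$, and the frame
converges. Marginal flows are allowed, and so are non-AdS ends with
$w\propto1/z$.

Let $\ell_0$ denote $\ell$ at $k=0$. The Lemma below shows that
$N_{\UV,\IR}=\nu_{\UV,\IR}^2$ with $\nu_{\UV,\IR}\ge0$. It also shows that the
eigenvalues of $\ell_0$ have IR limits $\lambda_i$, whose moduli are the
eigenvalues of $\nu_\IR$. A negative $\lambda_i$ is exceptional, since it
requires a normalizable solution of $D_\sigma\mfa=\matM\mfa$. For $\lambda_i<-1$
this solution is a massless particle. For $-1<\lambda_i<0$, the flow is tuned so
that it ends in the alternative quantization \cite{KW}, as Step~3 below makes
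explicit. The IR dimensions are therefore $d/2+F(\lambda_i)$, with
\begin{equation}
  F(\lambda)=\lambda\quad(\lambda>-1)~,\qquad
  F(\lambda)=|\lambda|\quad(\lambda<-1)~.
\end{equation}

\begin{theorem}
Assume (A), and that no $\lambda_i$ equals $-1$.
\begin{enumerate}
\item[(i)] As $p\to\infty$, $\Delta(p)\to d/2+\nu_\UV$. As $p\to0$, the
eigenvalues of $\Delta(p)$ tend to $d/2+F(\lambda_i)$. If no $\lambda_i$ lies in
$(-1,0)$, the matrix itself tends to $d/2+\nu_\IR$. For a flow between AdS fixed
points, the same is true of $\Delta_M(p)$, for every $M>0$.
\item[(ii)] Among flows with $Z=0$, the matrix inequality $N_1(z)\le N_2(z)$ for
all $z$ implies $\Delta_1(p)\le\Delta_2(p)$ for all $p$. In particular, if
$\nu_-^2\le N(z)\le\nu_+^2$ with constant matrices $\nu_\pm\ge0$, then
$\nu_-\le\Delta(p)-d/2\le\nu_+$. If $N$ increases (decreases) towards the IR,
then so do $\Delta(p)$ and each of its ordered eigenvalues.
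\item[(iii)] $\tr\Delta(p)=\Sigma(p)+2\tr Z(1/p)$, with $\Sigma$ as in
\eqref{Sigma}.
\end{enumerate}
\end{theorem}

The excluded case is a zero mode that fails only logarithmically to be square
integrable. It needs both a tuned flow and an IR dimension of exactly $d/2+1$.

Let us compare with earlier work. The matrix $d+\matM$ suggested by \cite{dBVV}
depends on which superpotential is chosen for a given potential and background
\cite{Mueck}. Our formulae depend only on the operator $H$ and are free of this
ambiguity. The Riccati equations \eqref{ricc} are those of the holographic
Wilsonian RG \cite{HP,FLR}. The trace of statement (i) is a form of Levinson's
theorem, versions of which are known for short-range matrix potentials \cite{AW}
and for inverse-square tails \cite{JNW}. A trace determines only the sum of the
dimensions, on which \eqref{old} and \eqref{newM} agree when $Z=0$. The new
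point is that the untraced integral recovers each dimension separately. At
intermediate scales the individual eigenvalues remain a matter of definition,
and we claim a direct boundary formula only for their sum.

\section{Limits and Properties of the Dimension Matrix}
\label{proofs}

In this section, $c$ and $C$ are positive constants independent of the momentum.
A trial function that is linear on a $t$-interval of length $1/(1+x)$ bounds
$\ell$ and $r$ from above. Since $\ell\ge\ell_0\ge-r|_{k=0}$, and similarly for
$r$,
\begin{equation}\label{apriori}
  -C\le\ell,\,r\le C(1+x)~.
\end{equation}
We write $\cD u=\dot u-\ell_0u$. For $u$ vanishing near the UV end,
\eqref{ricc} gives
\begin{equation}\label{square}
  \int_{-\infty}^t\bigl(|\dot u|^2+u^TNu\bigr)
  =u^T\ell_0u\,\big|_t+\int_{-\infty}^t|\cD u|^2~.
\end{equation}
In particular, $\cE[u]=\int\rmd t\,(|\cD u|^2+x^2|u|^2)$ for $u$ of compact
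support.

\paragraph{Zero Momentum}

\begin{lemma}
Assume (A).
\begin{enumerate}
\item[(a)] At both ends, $\dot\ell_0\to0$, $\ell_0^2\to N_{\UV,\IR}$, and the
eigenvalues of $\ell_0$ converge.
\item[(b)] In the UV, $\ell_0\to\nu_\UV$.
\item[(c)] If some $\lambda_i<0$, there is a non-zero normalizable solution of
$Q\psi=0$ with $u\to0$ in the IR. If no $\lambda_i$ equals $-1$, and $n_0$ of
them are less than $-1$, then $\operatorname{rank}\Pi\ge n_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $N_*$ be the limit of $N$ at the end considered, and let
$\Phi=\tr(N_*\ell_0-\ell_0^3/3)$. Since $\ell_0$ is bounded,
$\dot\Phi=\tr(N_*-\ell_0^2)^2+o(1)$. On the set $\ell_0^2=N_*$, the function
$\Phi$ takes finitely many values. By compactness, any other value can be
crossed in only one direction once $|t|$ is large. Hence $\Phi$ converges. Every
limit of translates of $\ell_0$ then solves $\dot\ell=N_*-\ell^2$ with constant
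$\Phi$, and so has $\ell^2=N_*$. This gives the first two claims. The
eigenvalues are continuous and approach a finite set, so they converge.

For the other parts we use an indefinite Lyapunov function, as in the theory of
exponential dichotomies \cite{Coppel}. Take $\alpha>0$ such that $-\alpha$ is
not a limiting eigenvalue. For large $|t|$, the matrix
$J=\operatorname{sgn}(\ell_0+\alpha)$ is well defined, and $\dot J\to0$ by (a).
For any function $u$, put $v=z^\alpha u$ and $\xi=z^\alpha\cD u$, so that
$\dot v=(\ell_0+\alpha)v+\xi$. Then, for $|t|\ge t_0$ with $t_0$ large enough,
\begin{equation}\label{lyap}
  \partial_t(v^TJv)=2v^T|\ell_0+\alpha|v+v^T\dot Jv+2v^TJ\xi
  \ge c|v|^2-C|\xi|^2~.
\end{equation}

(b) By \eqref{square} and the definition of $\ell_0$, there are functions $b_j$
that vanish near the UV end, take any prescribed value at $-t_0$, and have
$\int_{-\infty}^{-t_0}|\cD b_j|^2\to0$. Integrating \eqref{lyap} for $u=b_j$
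gives $J(-t_0)\ge0$, so $J=1$ in the UV. As $\alpha$ can be arbitrarily small,
no limiting eigenvalue is negative.

We record a consequence. If $\cD u_0=0$, choose $b_j(-t_0)=u_0(-t_0)$ and
continue $b_j$ by $u_0$. Applying \eqref{lyap} with $\alpha=1$ and $J=1$ to
$b_j-u_0$ shows that
\begin{equation}\label{approx}
  \int\rmd t\,\bigl(|\cD b_j|^2+z^2|b_j-u_0|^2\bigr)\to0~.
\end{equation}

(c) For $s>t_0$, consider the solutions of $\cD u=0$ with $J(s)v(s)=-v(s)$. They
form a space whose dimension is the number of $\lambda_i<-\alpha$. By
\eqref{lyap} they obey $c\int_{t_0}^s|v|^2\le|v(t_0)|^2$. A limit of these
spaces as $s\to\infty$ has the same dimension, and its elements $u_0$ satisfy
$\int_{t_0}^\infty z^{2\alpha}|u_0|^2\rmd t<\infty$, so $u_0\to0$. Cutting off
the functions $b_j$ of \eqref{approx} at larger and larger $t$ gives compactly
supported functions with $\int|Q\psi|^2\rmd z=\int|\cD u|^2\rmd t\to0$. Hence
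$Q\psi_0=0$ for $\psi_0=z^{1/2}u_0$. For $\alpha=1$ these functions also
converge to $\psi_0$ in $L^2(\rmd z)$, so $\psi_0$ is a zero mode of $H$.
\end{proof}

\paragraph{Fixed Point Limits}
We now prove part (i) of the Theorem. With $k=p$, formula \eqref{new} reads
\begin{equation}\label{newx}
  \Delta(p)=\frac d2+\int_0^\infty\rmd x\,(1-2x\gamma)+2Z(1/p)~.
\end{equation}
We treat large, small and intermediate $x$ in turn.

\emph{Step 1: large $x$.} The matrices $\mu_\ell=(\ell+\frac12)/x$ and
$\mu_r=(r-\frac12)/x$ satisfy
\[
  \partial_x\mu_\ell=1-\mu_\ell^2+O(x^{-2})~,\qquad
  \partial_x\mu_r=\mu_r^2-1+O(x^{-2})~.
\]
By \eqref{apriori}, for large $x$ they are bounded and obey $\mu+1\ge\frac12$.
Therefore $\partial_x\|\mu_\ell-1\|\le-\frac12\|\mu_\ell-1\|+Cx^{-2}$, and the
same inequality holds for $\mu_r$ in the direction of decreasing $x$. Integrate
the first inequality forwards and the second backwards from infinity. Uniformly
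in $p$, this gives
\begin{equation}\label{large}
  \ell=x-\tfrac12+O(x^{-1})~,\quad r=x+\tfrac12+O(x^{-1})~,\quad
  1-2x\gamma=O(x^{-2})~.
\end{equation}
It follows that $T(s,t)=(x/x')^{1/2}e^{x-x'}[1+O(1/x)]$, where
$x'=x(s)\ge x=x(t)$. By \eqref{wall}, $2k^2\int_z^\infty(G-G_z)\to\frac12$ as
$z\to\infty$. Together with \eqref{large}, this justifies the passage from
\eqref{newM} to \eqref{new}.

\emph{Step 2: small $x$.} Fix $\eta\in(0,1)$ such that no $\lambda_i$ lies in
$[-1,\eta-1]$, and take $\alpha=1-\eta$ in \eqref{lyap}. By homogeneity we may
use $v=x^\alpha u$ and $\xi=x^\alpha\cD u$. Consider first small $p$, and impose
the $n_0$ linear conditions
\begin{equation}\label{constraint}
  J(t_0)u(t_0)=u(t_0)~.
\end{equation}
Integrating \eqref{lyap} from $t_0$ to $s$ gives
$|v(t_0)|^2+c\int_{t_0}^s|v|^2\le|v(s)|^2+C\int_{t_0}^s|\xi|^2$. Since
$\bigl|\partial_t|v|^2\bigr|\le C(|v|^2+|\xi|^2)$, this bounds $v$ pointwise on
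$[t_0,s]$. Gronwall's inequality extends the bound to $[-t_0,t_0]$, and
\eqref{lyap} with $J=1$ extends it to $t\le-t_0$. Thus
\begin{equation}\label{key}
  \sup_{t\le s}|v(t)|^2\le C\Bigl(|v(s)|^2+\int_{-\infty}^s|\xi|^2\Bigr)~.
\end{equation}
For $u$ of compact support, there is an $s$ with $1\le x(s)\le e$ and
$|u(s)|^2\le\cE[u]$. So \eqref{key} gives $|u|^2\le Cx^{2\eta-2}\cE[u]$ for
$x\le1$.

Now split the form domain into the subspace \eqref{constraint} and its
$\cE$-orthogonal complement, and let $u_1,\dots,u_{n_0}$ be an
$\cE$-orthonormal basis of the complement. By \eqref{gamma},
$\gamma\le Cx^{2\eta-2}+\sum_ju_ju_j^T$ for $x\le1$. Moreover,
$\int x^2|u_j|^2\rmd t\le\cE[u_j]=1$. For $\epsilon\le1$ we obtain
\begin{equation}\label{count}
  p^2\int_0^{\epsilon/p}\rmd z\,\tr G(z,z;p)
  =\int_0^\epsilon\rmd x\,x\tr\gamma\le n_0+C\epsilon^{2\eta}~.
\end{equation}
The operator $p^2G-\Pi$ is non-negative, and so is its kernel at coincident
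points. Hence \eqref{count} and the Lemma give $\operatorname{rank}\Pi=n_0$, and
$\tr Z(\epsilon/p)\to n_0$ as $p\to0$. A non-negative matrix is bounded by its
trace, so
\begin{equation}\label{small}
  \limsup_p\;\Bigl\|\int_0^\epsilon\rmd x\,x\gamma-Z(\epsilon/p)\Bigr\|
  \le C\epsilon^{2\eta}~.
\end{equation}
For large $p$ we have $s\le-t_0$, and \eqref{key} holds without any constraint.
Then \eqref{count} holds with $n_0$ replaced by $0$, and \eqref{small} holds for
$p\to\infty$ as well. Since $G$ decreases with $p$, these bounds also show that
the integrals in \eqref{newM} and \eqref{new} converge for every $p$.

\emph{Step 3: intermediate $x$.} Take any sequence $p\to0$ or $p\to\infty$. By
the Lemma, \eqref{ricc} and \eqref{apriori}, there is a subsequence along which
$\ell_0$, $\ell$ and $r$ converge uniformly on compact subsets of $0<x<\infty$.
The limit of $\ell_0$ is a constant matrix $\lambda$, and $N\to\lambda^2$. The
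normalizable and the regular solutions with given values at $x=1$ converge too.
In an eigenbasis of $\lambda$, whose eigenvalues we call $\lambda_i$ at either
end, each component of a limit solves the modified Bessel equation of order
$\lambda_i$. It remains to find the boundary conditions.

For a solution $u$ of \eqref{ueq} and any function $b$,
\begin{equation}\label{green}
  \partial_t(b^T\cD u)=(\cD b)^T\cD u+x^2b^Tu~.
\end{equation}
Take $b=u$, and use $\ell-\ell_0\ge0$ and $r+\ell_0\ge0$. For normalizable and
regular solutions, respectively, this gives
\begin{equation}\label{L2}
  \int_{-\infty}^t\bigl(|\cD u|^2+x^2|u|^2\bigr)\le u^T(\ell-\ell_0)u\,\big|_t~,
  \qquad
  \int_t^\infty x^2|u|^2\le u^T(r+\ell_0)u\,\big|_t~.
\end{equation}
These bounds pass to the limit by Fatou's lemma. The second one makes the
components of the regular solutions multiples of $K_{\lambda_i}$. The first one
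makes those of the normalizable solutions multiples of $I_{|\lambda_i|}$
whenever $\lambda_i<-1$.

For $\lambda_i>-1$, consider the solutions of $\cD u_0=0$, subject to
\eqref{constraint} if $p\to0$. Choose a basis that is orthonormal at $x=1$. By
\eqref{key}, $|u_0|\le Cx^{\eta-1}$ for $x\le1$. Along a subsequence, the basis
converges to solutions of $\dot u_0=\lambda u_0$ with the same bound. By
counting dimensions, these span the functions $x^{\lambda_i}e_i$ with
$\lambda_i>-1$. Next, let $u$ be normalizable, insert the $b_j$ of
\eqref{approx} into \eqref{green}, and use \eqref{L2}. For $x\le1$ this yields
\[
  |u_0^T\cD u|=\Bigl|\int_{-\infty}^tx^2u_0^Tu\Bigr|\le Cx^\eta~.
\]
In the limit, therefore, $x^{\lambda_i}(\dot u_i-\lambda_iu_i)\to0$ as $x\to0$.
For $u_i=I_{\lambda_i}$ this expression is $x^{\lambda_i+1}I_{\lambda_i+1}$,
which vanishes at $x=0$. For $u_i=K_{\lambda_i}$ it is
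$-x^{\lambda_i+1}K_{\lambda_i+1}$, which does not. We conclude that
\begin{equation}\label{middle}
  r\to-\dot K_f/K_f~,\qquad \gamma\to I_f(x)K_f(x)~,\qquad f=F(\lambda)~.
\end{equation}
This is the AdS Green's function for operators of dimensions $d/2+f$.

\emph{Step 4: conclusion.} For $f>-1$, Bessel's equation gives
\begin{equation}\label{lommel}
\begin{aligned}
  2\int_0^x\rmd x'\,x'I_fK_f&=(x^2+f^2)I_fK_f-\dot I_f\dot K_f-f~,\\
  2\int_x^\infty\rmd x'\,x'K_f^2&=\dot K_f^2-(x^2+f^2)K_f^2~.
\end{aligned}
\end{equation}
The constant in the first line follows from the limit $x\to0$ for $f>0$, and by
analyticity for $f>-1$. With the Wronskian $\dot I_fK_f-I_f\dot K_f=1$, we find
\begin{equation}\label{bessel}
  -\frac{\dot K_f}{K_f}-2\int_0^x\rmd x'\,x'I_fK_f
  -\frac{2I_f}{K_f}\int_x^\infty\rmd x'\,x'K_f^2=f~,\qquad
  \int_0^\infty\rmd x\,(1-2xI_fK_f)=f~.
\end{equation}
The second identity is the limit $x\to\infty$ of the first.

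Insert \eqref{large}, \eqref{small} and \eqref{middle} into \eqref{newx}, note
that $Z(1/p)-Z(\epsilon/p)\to0$ at both ends, and let $\epsilon\to0$. Along the
subsequence, $\Delta(p)\to d/2+F(\lambda)$. The sequence was arbitrary, so at
both ends
\begin{equation}
  \Delta(p)-\frac d2-F\bigl(\ell_0|_{z=1/p}\bigr)\to0~.
\end{equation}
With the Lemma, this is statement (i) for $\Delta$. For $\Delta_M$ at an AdS
end, $zh\to1$, and the position of the wall, $x=Mze^\sigma$, tends to
$ML_{\UV}$ or $ML_\IR$. The integrand on the IR side of the wall is given by
\eqref{wall} and decays exponentially, uniformly in $p$, by Step~1. The same
argument then applies with the first identity in \eqref{bessel}. \qed

\paragraph{Comparison and Monotonicity}
If $N_1\le N_2$, then $\cE_1\le\cE_2$, and \eqref{gamma} gives
$\gamma_1\ge\gamma_2$ at every point. By \eqref{newx}, $\Delta_1\le\Delta_2$. A
constant $N=\nu_\pm^2$ has $\Delta=d/2+\nu_\pm$ by \eqref{bessel}. Finally,
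$\Delta(p)$ for the mass matrix $N(z)$ equals $\Delta(1)$ for the mass matrix
$N(z/p)$. If $N$ is monotone, these mass matrices are ordered in $p$. This
proves (ii). \qed

\paragraph{The Trace as a Boundary Observable}
For $\operatorname{Re}k\ge0$, $k\neq0$, let $\psi_J$ be the Jost solution of
\eqref{schr}, which behaves as $e^{-kz}$ at large $z$. The potential is
$O(z^{-2})$, so iteration of the usual Volterra equation gives
$e^{kz}\psi_J=1+O(1/|kz|)$, uniformly for $|k|z\ge X$ with $X$ large. Write the
normalized regular solution, continued to complex $k$, as $\psi=\psi_JA(k)$. Up
to a constant factor, the spectral density is its conserved flux at $k=-im$
\cite{SS,MueckSpec},
\begin{equation}\label{flux}
  \rho(m)=\frac1{2\pi i}
  \bigl(\psi^\dagger\partial_z\psi-\partial_z\psi^\dagger\psi\bigr)
  =\frac m\pi A^\dagger A~.
\end{equation}
By \eqref{GY} and Step~1, $\tr(\Delta-2Z)$ is the limit for $z\to\infty$ of
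$n\frac{d+1}2+(k\partial_k-z\partial_z)\log\det\psi$. The factor $\psi_J$ drops
out, by \eqref{large} and Cauchy's estimate in $k$. Hence
\begin{equation}\label{jost}
  \tr\Delta(p)-2\tr Z(1/p)=n\frac{d+1}2+p\partial_p\log\det A(p)~.
\end{equation}

We claim that $\log\det A$ is analytic with bounded imaginary part for
$\operatorname{Re}k>0$. Let $E_j\ge0$ be the eigenvalues of $H$ on $(0,z)$ with
a Dirichlet condition at $z$. By \eqref{gamma}, they satisfy
$\sum_j(E_j+k^2)^{-1}\le\int_0^z\tr G$. Using \eqref{dr}, \eqref{wall} and their
mirror images on the UV side of the wall, \eqref{GY} becomes
\[
  k\partial_k\log\det\psi
  =-\tr\bigl[\gamma\,k\partial_k(\ell+r)\bigr]-\sum_j\frac{2k^2}{E_j+k^2}~.
\]
Up to a factor independent of $k$, therefore,
\[
  \det\psi(z,k)=\frac1{\det(\ell+r)}\prod_j\frac{E_j+1}{E_j+k^2}~.
\]
Continue this expression along the arc from $|k|$ to $k$, at fixed $z=X/|k|$.
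For non-real $k^2$, the Weyl matrix $\ell+r$ has a definite imaginary part. Its
determinant therefore does not vanish, and its phase changes by at most $n\pi$.
Moreover, $|\arg(E_j+k^2)|\le2\pi|k|^2/(E_j+|k|^2)$. The sum of these phases is
at most $2\pi|k|^2\int_0^{X/|k|}\tr G(z,z;|k|)\,\rmd z$, which is bounded in
$|k|$ by Steps~2 and~3. The phase of $\det\psi_J$ is also bounded on the arc.
This proves the claim.

After a conformal map to the disc, an analytic function with bounded imaginary
part belongs to the Hardy space $H^2$. It is therefore the Poisson integral of
its boundary values \cite{Duren}. Taking the real part gives
\[
  \log|\det A(p)|=\frac1\pi\int_0^\infty\frac{p\,\rmd m}{p^2+m^2}\,
  \log|\det A(-im)|^2~.
\]
By \eqref{flux}, $|\det A|^2=(\pi/m)^n\det\rho$. Substituting into \eqref{jost}
and using $\frac1\pi\int_0^\infty\frac{p\log m}{p^2+m^2}\rmd m=\frac12\log p$,
we obtain (iii). \qed

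\section{Examples}
\label{examples}

\paragraph{AdS and Double-Trace Flows}
In AdS, $\gamma=I_\nu K_\nu$, and \eqref{bessel} gives
$\Delta=\Delta_M=d/2+\nu$. Formula \eqref{new} can also be evaluated for the
mixed boundary conditions that describe a double-trace flow \cite{Witten}. For
$0<\nu<1$ and a crossover scale $\Lambda$,
\begin{equation}
  \gamma=\frac{p^{2\nu}I_{-\nu}+\Lambda^{2\nu}I_\nu}{p^{2\nu}+\Lambda^{2\nu}}
  \,K_\nu~,\qquad
  \Delta(p)=\frac d2+\nu\,
  \frac{\Lambda^{2\nu}-p^{2\nu}}{\Lambda^{2\nu}+p^{2\nu}}~.
\end{equation}
This is the expected large-$N$ running from $d/2-\nu$ to $d/2+\nu$.

\paragraph{Supersymmetric Flows Between Two Fixed Points}
The numerical tests in \cite{Mueck} used the $SU(2)\times U(1)$ flow in $d=4$
\cite{FGPW} and the $SU(3)\times U(1)$ flow in $d=3$ \cite{CPW}. At their IR
fixed points, $\matM$ has the eigenvalues $-1\pm\sqrt7$ and
$(-1\pm\sqrt{17})/2$, respectively. In each case only one eigenvalue exceeds
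$-d/2$. Since $u\sim e^{d\sigma/2}\mfa$ near a fixed point, the only solution of
$Q\psi=0$ that decays in the IR is $\mfa\propto\vecB$. This solution contains
the source $e^{-\sigma}$ of the fermion mass and is not normalizable. By the
Lemma, no $\lambda_i$ is negative. The Theorem then shows, without numerics, that
the eigenvalues of \eqref{newM} and \eqref{new} run as
\[
  (2,3)\to\bigl(1+\sqrt7,\,3+\sqrt7\bigr)\qquad\text{and}\qquad
  (2,2)\to\Bigl(\tfrac{1+\sqrt{17}}2,\,\tfrac{5+\sqrt{17}}2\Bigr)~.
\]

\paragraph{An Exactly Solvable Flow with Mixing}
Here is a flow in which \eqref{old} fails although there is no massless state.
Take $d\ge3$, three canonical scalars $\phi,\chi^1,\chi^2$, and
\begin{equation}
  W=-\frac{d-1}2\,e^{\sin^2\phi/(d-1)}
  \Bigl[1-\frac{\matM_{ij}(\phi)\chi^i\chi^j}{d-1}\Bigr]~.
\end{equation}
The background $\chi=0$, $\tan\phi=e^{-\sigma}$ connects two AdS fixed points.
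On it, $1/h=L\tan\phi$ and $z=\int_0^\phi L\sec^2\phi'\,\rmd\phi'$. The
fluctuation of $\phi$ decouples, and we consider the $\chi$ block. Choose
$\matM_{ij}=w_{ij}/h-\frac{d-1}2\delta_{ij}$ with
\begin{equation}
  w=\frac1{y(y^2+15)}\begin{pmatrix}30-y^2&15y\\15y&3y^2-30\end{pmatrix}~,
  \qquad y=1+z~.
\end{equation}
Since $L$ is even about $\phi=\pi/2$, $z$ has a simple pole there and no
logarithm. Thus $W$ is analytic along the whole flow, including its end points.

The matrix $w$ is regular at $z=0$ and behaves as $\diag(-1,3)/z$ at infinity.
So $\nu_\UV=\frac12$ and $\nu_\IR=\diag(\frac12,\frac72)$. A solution of
$Q\psi=0$ with $\psi(0)=0$ vanishes identically, so no $\lambda_i$ is negative.
The IR dimensions are
\begin{equation}\label{true}
  \Delta_\IR=\frac d2+2\pm\frac32~,
\end{equation}
and by the Theorem these are the limits of \eqref{newM} and \eqref{new}.

To evaluate \eqref{old}, note that $w^2+\partial_zw=\diag(2,6)/y^2$. This makes
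$H$ a coupled-channel Darboux partner \cite{ACD} of a diagonal operator. The
regular solutions are $Q^\dagger\diag(\kappa_1(ky),\kappa_2(ky))$, where
\[
  \kappa_1(x)=e^{-x}\,\frac{1+x}{x}~,\qquad
  \kappa_2(x)=e^{-x}\,\frac{3+3x+x^2}{x^2}~.
\]
In this example we write $x=ky$. The two UV dimensions coincide, so the
normalization of \cite{Mueck} is unambiguous: $\psi=1$ at $z=0$. Hence
$\psi=S(y)\,E\,S(1)^{-1}$, with $E=\diag\bigl(\kappa_i(x)/\kappa_i(k)\bigr)$ and
\[
  S(y)=\frac5{y(y^2+15)}\begin{pmatrix}9&3y\\3y&y^2\end{pmatrix}
  +k^2y\diag(g_1,g_2)~,\quad g_1=\frac1{1+x}~,\quad g_2=\frac{1+x}{3+3x+x^2}~.
\]
Let a prime denote $p\,\rmd/\rmd p$ along $k=p=Me^\sigma$. Then
$\Dold-\frac{d+1}2=\psi'\psi^{-1}$, which is similar to
\begin{equation}\label{three}
  E^{-1}S(y)^{-1}S(y)'E+E^{-1}E'-S(1)^{-1}S(1)'~.
\end{equation}
As $p\to0$, we have $x\to ML_\IR$, $x'\to0$ and $y'/y\to-1$.

For the first term of \eqref{three}, use
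\[
  yS(y)=\begin{pmatrix}x^2g_1&15/y\\15/y&5+x^2g_2\end{pmatrix}+O(y^{-2})~,
  \qquad \frac{E_{11}}{E_{22}}=3g_2\,y\,[1+o(1)]~.
\]
Thus $S^{-1}S'\to1$, but its lower left entry is $15[1+o(1)]/[y(5+x^2g_2)]$ and
survives the conjugation by $E$. Its limit is $3q$, where
\begin{equation}
  q=\frac{15(1+x)}{15+15x+6x^2+x^3}~,\qquad x=ML_\IR~.
\end{equation}
The second term tends to $\diag(1,2)$. In the third term, $S(1)$ is a constant
matrix of rank one, with null vector $e=(1,-3)^T$, plus $k^2R+O(k^3)$, where
$R=\diag(1,\frac13)$. Therefore $S(1)^{-1}S(1)'\to2ee^TR/(e^TRe)$. Altogether,
\eqref{three} tends to
\[
  \begin{pmatrix}1&0\\3q&1\end{pmatrix}+\begin{pmatrix}1&0\\0&2\end{pmatrix}
  -\frac12\begin{pmatrix}1&-1\\-3&3\end{pmatrix}
  =\frac12\begin{pmatrix}3&1\\3+6q&3\end{pmatrix}~.
\]
The eigenvalues of $\Dold$ thus have the IR limits
\begin{equation}\label{wrong}
  \frac d2+2\pm\frac12\sqrt{3+6q}~.
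\end{equation}
Since $0<q<1$, they differ from \eqref{true} for every $M>0$. They also depend
on $M$, which a fixed point dimension cannot do. Their sum is correct, as
\eqref{GY} requires.

\paragraph{Flows with a Dilaton}
Consider any single-scalar flow between two fixed points, in $d\ge2$, that is
driven by an expectation value: $\matM_\UV<-d/2$ and $\matM_\IR>0$. The solution
$\mfa=\vecB$ is now normalizable and represents the dilaton \cite{BL,HKSY}. It
has $\lambda=-d/2-\matM_\IR<-1$, so $Z$ rises from $0$ to $1$. By the Theorem,
$\Delta_M$ tends to $\Delta_\IR=d+\matM_\IR$. Since $\Dold=\Delta_M-2Z$, formula
\eqref{old} gives $\Delta_\IR-2$ in every such flow.

\paragraph{GPPZ Flow}
In the GPPZ flow \cite{GPPZ} the range of $z$ is finite. The Theorem does not
apply, but \eqref{newM} is still defined. For the inert scalar $\chi$, which
does not mix, \cite{Mueck} found numerically the IR value $2$ and noted that it
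agrees with neither $d+\matM$ nor $-\matM$. With $e^{2\sigma}=s/(1-s)$, one has
$L=s$ and $\matM_{\chi\chi}=-3s$. The normalized solution quoted in \cite{Mueck}
is
\[
  \mfa^\chi=\Gamma\Bigl(\frac{3+\beta}2\Bigr)\Gamma\Bigl(\frac{3-\beta}2\Bigr)
  \sqrt{1-s}\;{}_2F_1\Bigl(\frac{1+\beta}2,\frac{1-\beta}2;2;s\Bigr)~,\qquad
  \beta=\sqrt{9-k^2}~.
\]
The second gamma function has a pole at $k^2=0$, which is the known massless
state of this channel \cite{BDFP}. Along $k=p=Me^\sigma$, we get
$\mfa^\chi=24p^{-2}[1+O(p^2)]$, and hence $\Dold\to4-2=2$.

The zero mode is $\mfa=(1-s)^{3/2}$. Its normalized density is
$|\psi|^2|\rmd z|=6s(1-s)\,\rmd s$, so
\begin{equation}
  \Delta_M=\Dold+2(1-s)^2(1+2s)~,\qquad s=\frac{p^2}{M^2+p^2}~.
\end{equation}
The UV value $3$ is unchanged, while the IR value becomes $4$, which is the limit
of $d+\matM$. As there is no IR fixed point, this is not a conformal dimension.
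The calculation does show that the discrepancy found in \cite{Mueck} is due
entirely to the massless pole.

\end{document}
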